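\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{cor}[thm]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{\sc Example}
\newtheorem{de}[thm]{\sc Definition}
\newtheorem{rem}[thm]{\sc Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\db}{\bar\partial_b}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Prescribing eigenvalues of the Kohn Laplacian]{Embeddable CR manifolds and the prescription of eigenvalues of the Kohn Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32V20, 32W10; Secondary 58J50}

\begin{abstract}
Let $M$ be a closed, connected, strictly pseudoconvex CR manifold which embeds in some $\C^N$. We keep the CR structure fixed and vary the contact form. We prove that any finite part of the positive spectrum of the Kohn Laplacian on functions can be prescribed, multiplicities included, and that the volume can be prescribed at the same time. We also show that this cannot be done among the pseudo-Einstein contact forms of the sphere.
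\end{abstract}

\maketitle

\section{Introduction}

Our conventions for pseudohermitian geometry are those of \cite{Le}. Let $M$ be a smooth, closed, connected and strictly pseudoconvex CR manifold of dimension $2n+1\geq3$, with CR bundle $T_{1,0}$ and $T_{0,1}=\overline{T_{1,0}}$. By a contact form we mean a real one-form $\theta$ which annihilates $T_{1,0}$ and whose Levi form $-i\,d\theta(Z,\overline W)$ is positive definite. It determines a volume form and a volume,
\[
dV_\theta=\theta\wedge(d\theta)^n,\qquad \Vol(\theta)=\int_MdV_\theta .
\]
For a function $f$, the $(0,1)$-form $\db f$ is the restriction of $df$ to $T_{0,1}$. Its length is measured with the Levi form. We write $H$ for the space of CR functions in $L^2$, that is, the distributional solutions of $\db f=0$.

\begin{de}
The Kohn Laplacian $\Box_b=\db^*\db$ of $\theta$ is the self-adjoint operator on $L^2(dV_\theta)$ associated with the form $\int_M|\db f|^2_\theta\,dV_\theta$, defined for all $f\in L^2$ with $\db f\in L^2$.
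\end{de}

Every other contact form is $w\theta$ with $w$ smooth and positive, and
\begin{equation}\label{law}
dV_{w\theta}=w^{n+1}dV_\theta,\qquad |\db f|^2_{w\theta}\,dV_{w\theta}=w^n|\db f|_\theta^2\,dV_\theta .
\end{equation}
The kernel of $\Box_b$ is $H$ for every contact form.

We call $M$ embeddable if it has a smooth CR embedding into some $\C^N$. This always holds when $n\geq2$ \cite{Bo}. In every dimension it is equivalent to $\Box_b$ having closed range \cite{Bo,Ko1,Ko2}. In that case the positive spectrum consists of eigenvalues of finite multiplicity,
\[
0<\lambda_1(\theta)\leq\lambda_2(\theta)\leq\cdots\longrightarrow\infty ;
\]
see \cite{BG,BE}.

\begin{exa}
On the unit sphere of $\C^{n+1}$ with its standard contact form, $\Box_b$ acts on spherical harmonics of bidegree $(p,q)$ as multiplication by $q(p+n)$. So $\lambda_1=n$, with multiplicity $n+1$.
\end{exa}

Curvature restricts these eigenvalues. In dimension three, Chanillo, Chiu and Yang \cite{CCY} proved that $\lambda_1\geq\frac12\min R$ if the Webster curvature $R$ is positive and the CR Paneitz operator is non-negative. Takeuchi \cite{T} showed that the second condition follows from embeddability. Lower bounds in higher dimensions are treated in \cite{LSW}, and extrinsic upper bounds in \cite{LLS}. Aribi and Son \cite{AS} studied the $\lambda_j$ as functionals of the contact form, together with their critical points at fixed volume.

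We ask for the range of these functionals. The Riemannian question has a complete answer, due to Colin de Verdi\`ere \cite{CdV} for the eigenvalues and to Lohkamp \cite{Lo} for the eigenvalues together with the volume.

\medskip
\noindent{\bf Theorem} [{\bf Colin de Verdi\`ere, Lohkamp}]. On a closed connected manifold of dimension at least three, a Riemannian metric can be chosen so that the volume and finitely many of the first positive eigenvalues of the Laplacian, counted with multiplicity, take arbitrarily given values.
\medskip

Dahl \cite{D} prescribed simple eigenvalues of the Dirac operator. The closest earlier result to ours is that of Jammes \cite{J}, who prescribed the volume and simple eigenvalues of the Hodge Laplacian, in certain degrees, within a conformal class.

A change of contact form is the CR analogue of a conformal change. For the usual operators on functions, conformal changes are not enough. The normalized eigenvalues of the Laplacian are bounded on a conformal class \cite{Kor}, and so are those of the sub-Laplacian \cite{HK}. For the Kohn Laplacian the prescription problem has, to our knowledge, been open on every CR manifold. Our main result solves it.

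\begin{thm}\label{main}
Let $M$ be a closed, connected, embeddable, strictly pseudoconvex CR manifold of dimension $2n+1\geq3$. Let
\[
0<\mu_1\leq\mu_2\leq\cdots\leq\mu_k<\mu\qquad\text{and}\qquad v>0
\]
be given. Then $M$ has a smooth contact form $\hat\theta$ with
\[
\lambda_j(\hat\theta)=\mu_j\quad(1\leq j\leq k),\qquad\lambda_{k+1}(\hat\theta)>\mu,\qquad\Vol(\hat\theta)=v .
\]
\end{thm}

\begin{cor}
On every such $M$, each positive integer is the multiplicity of $\lambda_1$ for some contact form, and each ratio $\lambda_{j+1}/\lambda_j$ takes all values in $[1,\infty)$. The volume and finitely many positive eigenvalues carry no information about the CR structure, the topology or the dimension of $M$.
\end{cor}

\begin{rem}
Embeddability is necessary. If $M$ is not embeddable, then for every contact form the positive spectrum accumulates at zero, and there is no first positive eigenvalue.
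\end{rem}

\begin{rem}
In \cite{CdV} small eigenvalues come from functions that are almost constant on pieces joined by thin necks. Here the kernel is infinite dimensional and interpolates any values at finitely many points, so we use a different source. It is the function $1/\zeta$ on the boundary of a small analytic disc, which is locally CR but cannot be approximated by global CR functions. The model is Kronecker's classical observation that a Hankel operator whose symbol has one simple pole has rank one.
\end{rem}

Section \ref{green} reduces the problem to an approximate one, with a Hermitian matrix as parameter. The approximate problem is solved in Section \ref{small} by contact forms of very small volume. In Section \ref{volume} we increase the volume while changing the inverse of $\Box_b$ very little in operator norm, and deduce Theorem \ref{main}.

\section{The Green operator of a contact form}\label{green}

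From now on $M\subset\C^N$ is embedded and a contact form $\theta$ is fixed. We write $dV=dV_\theta$, and $\|\cdot\|$ and $\langle\ ,\ \rangle$ refer to $L^2=L^2(dV)$ when applied to functions or forms. Let $\Pi$ be the orthogonal projection onto $H$. The Green operator $\G$ is zero on $H$ and inverts $\Box_b$ on $H^\perp$. Let $S^1$ be the Folland--Stein space of $(0,1)$-forms which lie in $L^2$ together with their first horizontal covariant derivatives.

Since $\Box_b$ has closed range, $\Pi$ and $\G$ are Heisenberg pseudodifferential operators of orders $0$ and $-2$ \cite[\S\S24--25]{BG}. We use two consequences of this, and the Folland--Stein embedding theorem \cite{FS,JL}.
\begin{enumerate}
\item[(a)] $\Pi$ preserves $C^\infty(M)$, so smooth CR functions are dense in $H$. The Schwartz kernel of $\G$ is smooth off the diagonal.
\item[(b)] $\db\G:L^2\to S^1$ is bounded.
\item[(c)] $S^1$ embeds continuously in $L^{2+2/n}$ and compactly in $L^2$.
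\end{enumerate}
Put $K=(\db\G)^*$. This is a compact operator from $L^2$ forms to $L^2$ functions, its kernel is smooth off the diagonal, and
\begin{equation}\label{homotopy}
K\db f=f-\Pi f\qquad\text{if } f,\ \db f\in L^2 .
\end{equation}
Hence
\[
\F=\{f\in H^\perp:\db f\in L^2\},\qquad Q(f)=\|\db f\|^2,
\]
is a Hilbert space with squared norm $Q$, and it is compactly embedded in $L^2$.

Let $w$ be smooth and positive, and put $m=w^{(n+1)/2}$. Multiplication by $m$ is unitary from $L^2(dV_{w\theta})$ to $L^2$. We use it to transport the Green operator of $w\theta$ to an operator $\G_w$ on $L^2$. The positive eigenvalues of $\G_w$ are the numbers $1/\lambda_j(w\theta)$, and $\G_{cw}=c\,\G_w$ for constants $c>0$. Let $\Pi_w$ be the orthogonal projection onto $mH$. For $f\in\F$ set
\[
Q_w(f)=\int_Mw^n|\db f|^2dV,\qquad E_wf=(I-\Pi_w)(mf).
\]
By (a),
\begin{equation}\label{dist}
\|E_wf\|^2=\inf\Big\{\int_M|f-h|^2w^{n+1}dV:\ h\text{ smooth and CR}\Big\}.
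\end{equation}

\begin{prop}\label{factor}
We have $\G_w=E_wE_w^*$, where the adjoint is taken for the inner product $Q_w$ on $\F$. Both $E_w$ and $\G_w$ are continuous in operator norm under uniform convergence of $w$.
\end{prop}

\begin{proof}
Let $\psi\in L^2$ and $u=E_w^*\psi$. Then $Q_w(f,u)=\langle mf,(I-\Pi_w)\psi\rangle$ for $f\in\F$. Both sides vanish for $f\in H$. By \eqref{law}, the Kohn Laplacian of $w\theta$ therefore maps $u$ to $m^{-1}(I-\Pi_w)\psi$. Removing the CR part of $u$ and multiplying by $m$ gives $\G_w\psi=E_wu$.

For the continuity, note that $\Pi_w=m(\Pi m^2|_H)^{-1}\Pi m$. Moreover $Q_w$ is represented with respect to $Q$ by an invertible operator which is norm continuous in $w$.
\end{proof}

Given the data of Theorem \ref{main}, put
\[
A_0=\operatorname{diag}(1/\mu_1,\dots,1/\mu_k),\qquad a=1/\mu_k .
\]
Let $\B$ be the set of Hermitian $k\times k$ matrices $A$ with $\|A-A_0\|\leq a/2$. The idea of reaching exact multiplicities by approximating a whole ball of matrices and applying Brouwer's theorem is taken from \cite{CdV}. We need it in the following form.

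\begin{prop}\label{brouwer}
There is $\eps_0>0$, depending only on $A_0$, with the following property. Let $T_A$ be compact self-adjoint operators on $L^2$ and $Y_A:\C^k\to L^2$ linear maps, both norm continuous in $A\in\B$. Suppose that for some $\eps\leq\eps_0$ and all $A\in\B$,
\[
\|T_A-Y_AY_A^*\|\leq\eps,\qquad\|Y_A^*Y_A-A\|\leq\eps .
\]
Then for some $A\in\B$ the $k$ largest eigenvalues of $T_A$ are $1/\mu_1,\dots,1/\mu_k$, and the others are at most $\eps$.
\end{prop}

\begin{proof}
In this proof $C$ depends only on $A_0$. The operator $Y_AY_A^*$ has rank $k$, and its non-zero eigenvalues are those of $Y_A^*Y_A$. If $\eps\leq a/16$, the circle with diameter $[a/4,\|A_0\|+a]$ has distance at least $a/8$ from the spectra of $Y_AY_A^*$ and $T_A$. Integrate the two resolvents over this circle. We find that the spectral projection $P_A$ of $T_A$ for $(a/4,\infty)$ is continuous in $A$, and is within $C\eps$ of the projection onto the range of $Y_A$.

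For small $\eps$, then, $P_A$ has rank $k$ and $\|P_AY_A-Y_A\|\leq C\eps$. So
\[
I_A=P_AY_A(Y_A^*P_AY_A)^{-1/2}
\]
is an isometry of $\C^k$ onto the range of $P_A$. The matrix $\Phi(A)=I_A^*T_AI_A$ is continuous in $A$, and its eigenvalues are the $k$ largest eigenvalues of $T_A$.

If we replace $P_AY_A$ by $Y_A$ and $T_A$ by $Y_AY_A^*$ in the definition of $\Phi(A)$, we obtain $Y_A^*Y_A$. Hence $\|\Phi(A)-A\|\leq C\eps\leq a/2$. The map $A\mapsto A_0+A-\Phi(A)$ sends $\B$ to itself, and at a fixed point $\Phi(A)=A_0$. The bound on the other eigenvalues follows from the min-max principle.
\end{proof}

\section{Small eigenvalues from residues}\label{small}

We begin with a family of closed curves in $M$ that bound analytic discs.

\begin{prop}\label{curves}
There are a smooth CR map $\pi:M\to\C^n$, a smooth CR function $g$ and a number $\rho>0$ with the following properties. Write $U=\{|\pi|\leq\rho\}$ and $\gamma_y=\pi^{-1}(y)$ for $|y|\leq\rho$.
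\begin{enumerate}
\item $\pi$ is a submersion along $U$, and $g$ maps each $\gamma_y$ diffeomorphically onto a Jordan curve which surrounds $0$.
\item On each $\gamma_y$, every smooth CR function on $M$ is a uniform limit of polynomials in $g$.
\item The set $\{|g|\leq r\}$ has volume at most $Cr^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $p$ be a point of $M$ farthest from the origin of $\C^N$, and put $\phi(x)=|p|^2-\sum x_i\bar p_i$. Then $\phi$ is CR, $\phi(p)=0$, and
\[
2\re\phi(x)\geq|x-p|^2\qquad(x\in M).
\]
So $\re\phi$ has a non-degenerate minimum at $p$. If $Z$ is a section of $T_{1,0}$ with $Z_p\neq0$, then at $p$ we have $Z\phi=Z(\phi+\bar\phi)=0$ and
\[
0<(Z\overline Z+\overline ZZ)(\phi+\bar\phi)=[\overline Z,Z]\phi+[Z,\overline Z]\bar\phi .
\]
Thus $d\im\phi$ is a non-zero multiple of $\theta$ at $p$.

Choose complex affine functions $z_1,\dots,z_n$ which vanish at $p$ and whose differentials are independent on $T_{1,0}$ there. Then $(z,\im\phi)$ are coordinates on $M$ near $p$, and $(z,\phi)$ is a local CR embedding into $\C^{n+1}$. By the approximation theorem of Baouendi and Treves \cite{BT}, there is a neighborhood $W$ of $p$ on which every smooth CR function on $M$ is a uniform limit of polynomials in $(z,\phi)$.

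For small $s>0$ we have $\{\re\phi\leq2s\}\subset W$. Put
\[
\pi=(z_2,\dots,z_n,\phi-s).
\]
On the coordinate plane $z_2=\dots=z_n=\im\phi=0$, the function $\re\phi$ has a non-degenerate minimum at $z_1=0$. The fiber $\gamma_0$ is its level set at height $s$. For small $s$ this level set is regular and is a Jordan curve around $z_1=0$. In particular $\pi$ is a submersion along $\gamma_0$.

By Sard's theorem, $z_1:M\to\C$ has a regular value $c$ inside this curve. Put $g=z_1-c$. Then (3) holds, and (1) holds for small $\rho\leq s$. Finally $\gamma_y\subset W$, and $z_2,\dots,z_n,\phi$ are constant on $\gamma_y$. This gives (2).
\end{proof}

Orient $\gamma_y$ so that $g(\gamma_y)$ runs counterclockwise, and let $\|\cdot\|_y$ be the norm of $L^2(\gamma_y,|dg|)$. For $f\in C(U)$ define
\begin{equation}\label{Dy}
D_y(f)=\inf_q\|f-q(g)\|_y=\sup_{q\neq0}\frac1{\|q(g)\|_y}\Big|\int_{\gamma_y}f\,q(g)\,dg\Big| ,
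\end{equation}
where $q$ runs over the polynomials in one variable. The second equality is the classical description of the orthogonal complement of the Hardy space of a smooth Jordan domain \cite[Chapter 4]{Be}.

The first expression is upper semicontinuous in $y$ and the second is lower semicontinuous. Also $D_y$ is a seminorm bounded by $C\sup_U|f|$. So $D_y(f)$ is jointly continuous in $y$ and $f\in C(U)$. Furthermore,
\begin{equation}\label{kill}
D_y(h)=0\qquad\text{if $h\in H$ is continuous on $U$}.
\end{equation}
For smooth $h$ this is Proposition \ref{curves}(2). In general it follows for almost every $y$ from (a) and Fubini's theorem, and then for every $y$ by continuity.

Set
\[
\ell(f)=\frac1{2\pi i}\int_{\gamma_0}f\,dg,\qquad\kappa=D_0(1/g).
\]
We have $|\ell(f)|\leq CD_0(f)$, and therefore $\kappa>0$. Fix $r_0\in(0,1]$ with $|g|\geq2r_0$ on $U$. Let $r\leq r_0$, and let $\alpha$ be an $L^2$ form which vanishes outside $\{|g|\leq r\}$. The smoothness of the kernel of $K$ off the diagonal and Proposition \ref{curves}(3) give
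\begin{equation}\label{offdiag}
\|K\alpha\|_{C^1(U)}\leq C\|\alpha\|_{L^1}\leq Cr\|\alpha\| .
\end{equation}
Here and in the next two propositions $C$ is independent of $r$.

\begin{prop}\label{rankone}
Let $f\in L^2$ be continuous on $U$. Suppose $\alpha=\db f$ lies in $L^2$ and vanishes outside $\{|g|\leq r\}$, where $r\leq r_0$. Then $\ell(f)=\ell(K\alpha)$, and
\[
\big|D_0(f)-\kappa|\ell(f)|\big|\leq Cr^2\|\alpha\| .
\]
\end{prop}

\begin{proof}
By \eqref{homotopy} and \eqref{offdiag}, $f-K\alpha$ belongs to $H$ and is continuous on $U$. So the first claim follows from \eqref{kill}. The same reasoning applies to $gf$, for which $\db(gf)=g\alpha$, and it gives
\[
D_0(gf)=D_0(K(g\alpha))\leq Cr\|g\alpha\|\leq Cr^2\|\alpha\| .
\]
Given a polynomial $q$, write $q(g)=q(0)+g\,q_1(g)$. Since $|g|\geq2r_0$ on $\gamma_0$,
\[
\big\|f-q(0)/g-q_1(g)\big\|_0\leq C\|gf-q(g)\|_0 .
\]
Hence both $|\ell(f)-q(0)|$ and $\big|D_0(f)-\kappa|q(0)|\big|$ are at most $C\|gf-q(g)\|_0$. Combine these two bounds and take the infimum over $q$.
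\end{proof}

Thus, on functions which are CR outside a thin tube around $\{g=0\}$, the form $D_0^2$ is close to a form of rank one. Next we build an arbitrary form of rank $k$ from such pieces. For a compact set $X\subset\{|g|\leq r_0\}$, let $\F_X$ be the closed subspace of those $f\in\F$ for which $\db f$ vanishes outside $X$. Such an $f$ equals $K\db f$. So by \eqref{offdiag} the unit ball of $\F_X$ restricts to a precompact subset of $C(U)$.

\begin{prop}\label{forms}
Let $\eps>0$. There exist a compact set $X\subset\{|g|\leq r_0\}$, a linear isometry $J:\C^k\to\F_X$, and finitely many triples $(o_l,y_l,t_l)$ such that
\[
\Big|\sum_lt_l(A)D_{y_l}(o_lf)^2-\langle AJ^*f,J^*f\rangle\Big|\leq\eps\,Q(f)
\]
for all $A\in\B$ and $f\in\F_X$. Here the $o_l$ are smooth CR functions without zeros, the $y_l$ are distinct points with $|y_l|<\rho$, and the $t_l:\B\to[0,\infty)$ are continuous.
\end{prop}

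\begin{proof}
Fix disjoint closed discs $\Delta_1,\dots,\Delta_k$ in the unit disc, with centers $a_1,\dots,a_k$. For $r\leq r_0$ put $X_j=g^{-1}(r\Delta_j)$ and $X=\bigcup X_j$. Define $L:\F_X\to\C^k$ by
\[
(Lf)_j=\frac\kappa r\,\ell\big(K(1_{X_j}\db f)\big).
\]
By \eqref{offdiag}, $\|L\|\leq C$.

We show that $L$ has a right inverse of norm at most $C$. Let $\Psi_j$ be a smooth function on $\C$ equal to $1/(\zeta-a_j)$ outside $\Delta_j$, and put $u_j=\Psi_j(g/r)$. The form $\db u_j$ vanishes outside $X_j$ and is bounded by $C/r$, so $\|\db u_j\|\leq C$. On $\gamma_0$ we have $u_j=r/(g-ra_j)$, so $\ell(u_j)=r$. By Proposition \ref{rankone}, $L$ maps $u_j-\Pi u_j\in\F_X$ to $\kappa$ times the $j$th standard basis vector.

It follows that $LL^*\geq C^{-1}$. The map $J=L^*(LL^*)^{-1/2}$ is an isometry, and
\[
\langle AJ^*f,J^*f\rangle=\langle B_ALf,Lf\rangle,\qquad B_A=(LL^*)^{-1/2}A(LL^*)^{-1/2}.
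\]
The matrices $B_A$ are positive and have trace at most $C$.

Diagonalize $B_A$ at the points of a fine finite net in $\B$. Perturb the unit eigenvectors so that none of their components vanishes, and interpolate with a partition of unity on $\B$. This gives finitely many unit vectors $c^l\in(\C\setminus\{0\})^k$ and continuous functions $t_l\geq0$, with $\sum_lt_l\leq C$, such that
\begin{equation}\label{net}
\Big|\langle B_A\xi,\xi\rangle-\sum_lt_l(A)\big|\textstyle\sum_jc^l_j\xi_j\big|^2\Big|\leq r|\xi|^2\qquad(\xi\in\C^k).
\end{equation}

By Runge's theorem there are polynomials $q_l$ with $|e^{q_l}-c^l_j|\leq r$ on $r\Delta_j$ for all $j$. Put $o_l=r^{-1}e^{q_l(g)}$. Let $f\in\F_X$ with $Q(f)\leq1$. Then $\|\db(o_lf)\|\leq2/r$, and $\db(o_lf)$ differs from $r^{-1}\sum_jc^l_j1_{X_j}\db f$ by a form of norm at most one which vanishes outside $X$. Proposition \ref{rankone} and \eqref{offdiag} now give
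\[
\Big|D_0(o_lf)-\big|\textstyle\sum_jc^l_j(Lf)_j\big|\Big|\leq Cr .
\]
Together with \eqref{net} and the bounds on $\|L\|$ and $\sum t_l$, this yields
\[
\Big|\sum_lt_l(A)D_0(o_lf)^2-\langle AJ^*f,J^*f\rangle\Big|\leq Cr .
\]
Fix $r$ with $Cr\leq\eps/2$. By precompactness, $D_y(o_lf)\to D_0(o_lf)$ as $y\to0$, uniformly on the unit ball of $\F_X$. So any distinct points $y_l$ close enough to $0$ will do.
\end{proof}

We now realize these forms by contact forms. The conformal factor has three sizes. It equals one on $X$. It is large outside $X$, which forces functions of bounded energy to be almost CR there. It is much larger still near the curves $\gamma_{y_l}$, which then carry nearly all of the measure.

\begin{prop}\label{family}
Let $\eps>0$. There are positive functions $w_A\in C^\infty(M)$ and linear maps $Y_A:\C^k\to L^2$, continuous in $A\in\B$ for the $C^\infty$ and norm topologies respectively, such that
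\[
\|\G_{w_A}-Y_AY_A^*\|\leq3\eps,\qquad\|Y_A^*Y_A-A\|\leq2\eps,\qquad\Vol(w_A\theta)\leq\eps .
\]
\end{prop}

\begin{proof}
Take the data of Proposition \ref{forms}. Let $\tau>0$ be so small that the closed balls of radius $\tau$ about the $y_l$ are disjoint and lie in $\{|y|<\rho\}$. Choose a smooth function $\sigma_l\geq0$ supported in the $l$th ball, with $\int\sigma_l^{n+1}dy=1$. Since $\pi$ is a submersion along $U$, there are smooth functions $b_l\geq0$, with disjoint supports in $U$, such that
\[
\int_M|u|^2b_l^{n+1}dV=\int\sigma_l(y)^{n+1}\|o_lu\|_y^2\,dy\qquad(u\in C(U)).
\]
Let $\xi\geq0$ be a smooth function on $M$ whose zero set is $X$. For $\Lambda\geq1$ put
\[
w=1+\Lambda\xi+\Lambda^2\sum_lt_l(A)^{1/(n+1)}b_l,\qquad E=\Lambda^{-n-1}E_w .
\]
Then $w=1$ on $X$, and
\begin{equation}\label{measure}
0\leq\Lambda^{-2n-2}w^{n+1}-\sum_lt_l(A)b_l^{n+1}\leq C_\tau/\Lambda .
\end{equation}

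We claim that if $\tau$ is small and then $\Lambda$ is large,
\begin{equation}\label{onX}
\Big|\|Ef\|^2-\sum_lt_l(A)D_{y_l}(o_lf)^2\Big|\leq\eps
\end{equation}
for all $A\in\B$ and all $f$ in the unit ball of $\F_X$.

For the lower bound, let $h$ be smooth and CR. By \eqref{kill}, $\|o_l(f-h)\|_y\geq D_y(o_lf)$. So \eqref{dist} and \eqref{measure} give
\[
\|Ef\|^2\geq\sum_lt_l(A)\int\sigma_l(y)^{n+1}D_y(o_lf)^2dy .
\]
As $\tau\to0$, the right side tends to the sum in \eqref{onX}, uniformly in $A$ and $f$.

For the upper bound, fix $\delta>0$. Given $f$, choose polynomials $q_l$ with $\|o_lf-q_l(g)\|^2_{y_l}<D_{y_l}(o_lf)^2+\delta$. Choose holomorphic polynomials $P_l$ on $\C^n$ equal to one at $y_l$ and to zero at the other chosen points. The function $h=\sum_lP_l(\pi)q_l(g)/o_l$ is smooth and CR on $M$, and
\[
\|o_l(f-h)\|_{y_l}^2<D_{y_l}(o_lf)^2+\delta\qquad\text{for all } l .
\]
This construction works for every $f\in C(U)$, and the inequalities are open in $f$. By precompactness, finitely many functions $h$ serve for the whole unit ball of $\F_X$. For small $\tau$, the same functions satisfy $\|o_l(f-h)\|_y^2<D_{y_l}(o_lf)^2+2\delta$ whenever $|y-y_l|\leq\tau$. The norms $\|f-h\|$ are bounded, so \eqref{dist} and \eqref{measure} give
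\[
\|Ef\|^2\leq\sum_lt_l(A)\big(D_{y_l}(o_lf)^2+2\delta\big)+C_{\delta,\tau}/\Lambda .
\]
Choosing $\delta$, $\tau$ and $\Lambda$ in this order proves \eqref{onX}. We now keep $\tau$ fixed.

Let $\F'$ be the $Q$-orthogonal complement of $\F_X$ in $\F$. Since $w=1$ on $X$, the forms $Q_w$ and $Q$ agree on $\F_X$, and $\F'$ is also the $Q_w$-orthogonal complement. We claim that for large $\Lambda$ and all $A$,
\begin{equation}\label{offX}
\|Ef\|^2\leq\eps\,Q_w(f)\qquad(f\in\F').
\end{equation}
Indeed, let $\Lambda_\nu\to\infty$, let $A_\nu\in\B$, and let $f_\nu\in\F'$ satisfy $Q_w(f_\nu)\leq1$ for the corresponding $w$. Since $w\geq1$, a subsequence converges weakly in $\F$, and hence strongly in $L^2$, to some $f\in\F'$. From $\int\xi^n|\db f_\nu|^2dV\leq\Lambda_\nu^{-n}$ we get $f\in\F_X$, so $f=0$. By \eqref{dist} and \eqref{measure}, $\|Ef_\nu\|\leq C\|f_\nu\|\to0$. This proves \eqref{offX}.

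Now put $w_A=\Lambda^{-2n-2}w$ and $Y_A=EJ$. Both are continuous in $A$, and $\G_{w_A}=EE^*$, by Proposition \ref{factor}. Proposition \ref{forms} and \eqref{onX} give
\[
\big|\|Ef\|^2-\langle AJ^*f,J^*f\rangle\big|\leq2\eps\,Q_w(f)\qquad(f\in\F_X).
\]
On the range of $J$ this says $\|Y_A^*Y_A-A\|\leq2\eps$. Split $\F$ into the $Q_w$-orthogonal sum of the range of $J$, its complement in $\F_X$, and $\F'$. These contribute to $EE^*$ the operator $Y_AY_A^*$, an operator of norm at most $2\eps$, and an operator of norm at most $\eps$. Finally $w_A\leq C\Lambda^{-2n}$, so the volume is at most $\eps$ for large $\Lambda$.
\end{proof}

\section{Increasing the volume}\label{volume}

To change the volume we multiply the contact form by $|F|^2$, where $F$ is CR. The advantage is that multiplication by a power of $F$ identifies the two $L^2$ spaces and preserves the kernel.

\begin{prop}\label{multiplier}
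Let $\theta'$ be a contact form with Green operator $\G'$ on $L^2(dV_{\theta'})$. Let $F$ be a smooth CR function without zeros. Transport the Green operator of $|F|^2\theta'$ to an operator $\G''$ on $L^2(dV_{\theta'})$ by the unitary map $f\mapsto F^{n+1}f$. Then $\G''$ vanishes on $H$. If $\psi$ is orthogonal to $H$ in $L^2(dV_{\theta'})$ and $\beta=\db\G'\psi$, then
\begin{equation}\label{upper}
\langle\G''\psi,\psi\rangle_{\theta'}\leq\int_M|F|^2|\beta|^2_{\theta'}dV_{\theta'} .
\end{equation}
If moreover $|F|\geq1$, then
\begin{equation}\label{difference}
0\leq\langle(\G''-\G')\psi,\psi\rangle_{\theta'}\leq\int_M(|F|^2-1)|\beta|^2_{\theta'}dV_{\theta'} .
\end{equation}
\end{prop}

\begin{proof}
Multiplication by $F^{n+1}$ maps $H$ onto itself and commutes with $\db$. By \eqref{law} and the variational formula for the inverse of a positive operator,
\[
\langle\G''\psi,\psi\rangle_{\theta'}=\sup_u\Big(2\re\langle u,\psi\rangle_{\theta'}-\int_M|F|^{-2}|\db u|_{\theta'}^2dV_{\theta'}\Big),
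\]
where $u$ runs over the domain of $\db$. We have $\langle u,\psi\rangle_{\theta'}=\langle\db u,\beta\rangle_{\theta'}$, and completing the square pointwise gives \eqref{upper}. For $F=1$ the supremum is $\langle\G'\psi,\psi\rangle_{\theta'}=\int|\beta|^2_{\theta'}dV_{\theta'}$. For $|F|\geq1$ it is at least as large. This gives \eqref{difference}.
\end{proof}

So we need CR functions which are large in $L^{2n+2}$ but small as multipliers from $S^1$ to $L^2$. We obtain them by sharing the mass among many peaks. The estimate is a concentration argument of the kind introduced by Lions \cite{Li}.

\begin{prop}\label{peaks}
For every $\eta>0$ there is a smooth CR function $e$ with $\re e>0$ such that
\[
\int_M|e|^{2n+2}dV\geq\frac12,\qquad\|e\beta\|\leq\eta\|\beta\|_{S^1}\quad(\beta\in S^1).
\]
\end{prop}

\begin{proof}
The convex hull of $M$ in $\C^N$ is not a polytope. Indeed a vertex would lie in $M$, and the tangent cone there would contain the tangent space of $M$, although it contains no line. By Straszewicz's theorem, exposed points are dense among the extreme points. So the hull has infinitely many exposed points, and they all lie in $M$.

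Choose $d$ of them, $p_1,\dots,p_d$. There are complex affine functions $\phi_j$ with $\phi_j(p_j)=0$ and $\re\phi_j>0$ on $M\setminus\{p_j\}$. For $\delta>0$ put
\[
e_j=\frac{c_j(\delta)}{\delta+\phi_j},\qquad e=e_1+\dots+e_d,
\]
where $c_j(\delta)>0$ is determined by $\int|e_j|^{2n+2}dV=1/d$. Then $\re e>0$.

Since $|\phi_j(x)|\leq C|x-p_j|$ and $\dim M=2n+1$, the function $|\phi_j|^{-2n-2}$ is not integrable. Thus $c_j(\delta)\to0$ as $\delta\to0$, and $e_j\to0$ uniformly outside each neighborhood of $p_j$. Take smooth functions $0\leq\chi_j\leq1$ with disjoint supports and $\chi_j=1$ near $p_j$. Then $e-\sum\chi_je_j\to0$ uniformly, and $\int|e|^{2n+2}dV\to1$.

Consider any sequence $\delta\to0$, and forms $\beta_\delta$ with $\|\beta_\delta\|_{S^1}\leq1$. By (c), along a subsequence $\beta_\delta=\beta+\beta'_\delta$, where $\beta\in S^1$ is fixed, $\|\beta'_\delta\|_{S^1}\leq2$ and $\|\beta_\delta'\|\to0$. We have $\|e\beta\|\to0$, by H\"older's inequality on small neighborhoods of the $p_j$ and uniform convergence elsewhere. H\"older's inequality and (c) also give
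\begin{align*}
\|e\beta_\delta'\|^2&\leq\sum_j\|e_j\|_{L^{2n+2}}^2\|\chi_j\beta_\delta'\|^2_{L^{2+2/n}}+o(1)\\
&\leq Cd^{-1/(n+1)}\sum_j\|\chi_j\beta'_\delta\|_{S^1}^2+o(1)\ \leq\ 4Cd^{-1/(n+1)}+o(1).
\end{align*}
In the last step the terms containing derivatives of $\chi_j$ tend to zero, because $\|\beta'_\delta\|\to0$. The constant $C$ does not depend on $d$. So it suffices to take $d$ large and then $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\eps>0$ with $4\eps\leq\eps_0$, $4\eps<1/\mu$ and $\eps<v$. Let $w_A$ and $Y_A$ be given by Proposition \ref{family}, and put $\theta_A=w_A\theta$. Below, $C$ may depend on this family and on $v$, but not on $A$ or $\eta$.

Let $\psi$ be a unit vector of $L^2(dV_{\theta_A})$ orthogonal to $H$. Let $u$ be its image under the Green operator of $\theta_A$, and put $\beta=\db u$. The Green operators are uniformly bounded, so $\|\beta\|\leq C$. By \eqref{law},
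\[
\db^*(w_A^n\beta)=w_A^{n+1}\psi ,
\]
where the adjoint refers to $\theta$. The functions $w_A^{\pm1}$ are bounded in $C^1$. Hence $u$ lies in the domain of the Kohn Laplacian $\Box_b$ of $\theta$, and $\|\Box_bu\|\leq C$. Since $\beta=\db\G\Box_bu$, fact (b) gives
\begin{equation}\label{uniform}
\|\beta\|_{S^1}\leq C .
\end{equation}

For $0<\eta\leq1$ take $e$ from Proposition \ref{peaks}. As $\re e>0$, the function $|1+se|$ is strictly increasing in $s\geq0$, and it is at least $\max(1,s|e|)$. Also $\Vol(\theta_A)<v$. So there is a unique $s(A)>0$ for which $F_A=1+s(A)e$ satisfies
\[
\Vol(|F_A|^2\theta_A)=v .
\]
The number $s(A)$ is continuous in $A$. It is at most $C$, because
\[
v\geq\tfrac12\,s(A)^{2n+2}\min_Mw_A^{n+1}.
\]

Let $T_A$ be the Green operator of $|F_A|^2\theta_A$, transported to $L^2$ by the unitary map $f\mapsto F_A^{n+1}w_A^{(n+1)/2}f$. It is the conjugate of $\G_{|F_A|^2w_A}$ by multiplication by $(F_A/|F_A|)^{n+1}$. So it is norm continuous in $A$, by Proposition \ref{factor}. By \eqref{difference}, \eqref{uniform} and Proposition \ref{peaks},
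\[
\|T_A-\G_{w_A}\|\leq C\sup_\psi\big(\|e\beta\|\,\|\beta\|+\|e\beta\|^2\big)\leq C\eta .
\]
Choose $\eta$ with $C\eta\leq\eps$. Then $T_A$ and $Y_A$ satisfy the hypotheses of Proposition \ref{brouwer} with $4\eps$ in place of $\eps$. For some $A\in\B$, the $k$ largest eigenvalues of $T_A$ are therefore $1/\mu_1,\dots,1/\mu_k$, and the others are less than $1/\mu$. The contact form $\hat\theta=|F_A|^2\theta_A$ has all the required properties.
\end{proof}

\section{Further Remarks}

The conformal factors of Section \ref{volume} cannot by themselves produce small eigenvalues at fixed volume. So a construction of a different kind, such as that of Section \ref{small}, is needed.

\begin{prop}\label{lower}
There is $c=c(M,\theta)>0$ such that
\[
\lambda_1(|F|^2\theta)\,\Vol(|F|^2\theta)^{1/(n+1)}\geq c
\]
for every smooth CR function $F$ without zeros.
\end{prop}

\begin{proof}
Apply \eqref{upper} with $\theta'=\theta$. By H\"older's inequality, (b) and (c),
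\[
\langle\G''\psi,\psi\rangle\leq\|F\|_{L^{2n+2}}^2\|\db\G\psi\|^2_{L^{2+2/n}}\leq C\Vol(|F|^2\theta)^{1/(n+1)}\|\psi\|^2 .
\]
The norm of $\G''$ is $1/\lambda_1(|F|^2\theta)$.
\end{proof}

On the sphere, the pseudo-Einstein contact forms are the multiples $e^u\theta$ of the standard form with $u$ CR pluriharmonic; see \cite{Le} for $n\geq2$ and \cite{CY} for $n=1$. Since the sphere is simply connected, $e^u=|F|^2$ for a CR function $F$. Proposition \ref{lower} thus shows that Theorem \ref{main} becomes false if $\hat\theta$ is required to be pseudo-Einstein. We do not know which finite spectra occur in that class.

Our proof gives no control of the Webster curvature of $\hat\theta$. It also uses that the kernel is a module over the smooth CR functions, so it does not apply as it stands to the CR Paneitz operator. The prescription problem for that operator, and for the Kohn Laplacian on forms of higher degree, is not treated here.

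\end{document}
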